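\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exa}[subsection]{Example}

\newcommand{\Algl}{\mathrm{Alg}_\ell}
\newcommand{\fk}{\mathfrak{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
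\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cdf}{\mathrm{cdf}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Computing the loop-stable homotopy category of algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fk$ be the target of the universal excisive and homotopy invariant homology theory of algebras over a commutative ring $\ell$. Garkusha and Rodr\'iguez Cirone described its Hom-groups as colimits of sets of homotopy classes of maps out of iterated universal extensions. We evaluate these colimits. If $B$ is a noetherian normal domain, the groups $\fk_*(A,B)$ are the stable homotopy groups of the simplicial set $\Hom(A,B^\Delta)$, and we find the optimal bound for the stage at which the colimit becomes constant. In particular, if $\ell$ is a field or $\Z$, then $\fk_*(\ell,\ell)$ consists of the stable homotopy groups of spheres. For $A$ projective over $\ell$, we extend the formula to all commutative noetherian $B$ by means of one sheafification, and we identify $\colim_r\fk_*(A,M_rB)$ with a $K$-theory of bimodules for all regular noetherian $B$, commutative or not. We also answer a question of Garkusha in the negative.
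\end{abstract}

\maketitle

\section{Introduction}

We fix a unital commutative ring $\ell$ and write $\Algl$ for the category of associative $\ell$-algebras. Neither algebras nor homomorphisms are required to be unital.

Corti\~nas and Thom \cite{CT} constructed the universal excisive, homotopy invariant and matrix-stable homology theory $\Algl\to kk$. They also showed that $kk_*(\ell,B)$ is the homotopy $K$-theory of $B$. Garkusha \cite{GarU} constructed the universal theory without matrix stability. He represented it by spectra in \cite{GarI}, and embedded it in a stable motivic homotopy category of algebras in \cite{GarII}. Rodr\'iguez Cirone \cite{RC} then gave a direct construction of this theory, the \emph{loop-stable homotopy category} $\fk$. Its objects are pairs $(A,m)$ with $A\in\Algl$ and $m\in\Z$. The morphisms from $(A,m)$ to $(B,m+n)$ form the group
\begin{equation}\label{eq:hom}
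\fk_n(A,B)=\colim_v\,[J^vA,B^{\fS_{n+v}}_\bullet],
\end{equation}
where $JA$ is the kernel of the map onto $A$ from its tensor algebra; see Section \ref{sec:k} for the remaining notation. The main theorem of \cite{RC} asserts that $\fk$ is triangulated and that the functor $j\colon\Algl\to\fk$, $j(A)=(A,0)$, is the universal excisive and homotopy invariant homology theory. More recently, Ellis and Rodr\'iguez Cirone \cite{ERC} realized $kk$ as the homotopy category of a stable $\infty$-category.

These results leave open what the groups \eqref{eq:hom} are. We are not aware of a previous computation even of $\fk_0(\ell,\ell)$. In this paper we replace \eqref{eq:hom}, for large classes of algebras $B$, by formulas that involve neither $J$ nor the colimit over $v$. Write $X(A,B)$ for the simplicial set $\Hom_{\Algl}(A,B^\Delta)$, pointed by zero.

\begin{thm}[Theorems \ref{thm:domain}, \ref{thm:noeth} and \ref{thm:matrix}, Corollary \ref{coro:cat}]\label{thm:main}
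Let $A$ be an $\ell$-algebra.
\begin{enumerate}[label=(\roman*)]
\item Let $D$ be a completely integrally closed domain, for instance a noetherian normal domain. Then there are natural isomorphisms
\[[J^vA,D^{\fS_k}_\bullet]\cong\pi_k\Sigma^vX(A,D),\qquad \fk_n(A,D)\cong\pi_n\Sigma^\infty X(A,D).\]
For $n\geq0$, the system in \eqref{eq:hom} is constant from $v=n+2$ on. This bound is optimal for every $n$.
\item If $A$ is projective as an $\ell$-module and $B$ is any unital commutative noetherian algebra, then
\[\fk_n(A,B)\cong\pi_nR\Gamma_{\cdf}\bigl(B,\Sigma^\infty X(A,-)\bigr),\]
where $\cdf$ stands for the completely decomposed finite topology.
\item If $A$ is projective as an $\ell$-module and $B$ is any unital regular noetherian algebra, not necessarily commutative, then
\[\colim_r\fk_n(A,M_rB)\cong\pi_n\bigl|\widetilde K\cD(A,B^\Delta)\bigr|.\]
Here $\widetilde K\cD(A,R)$ is the reduced $K$-theory of $A$-$R$-bimodules that are finitely generated over $R$.
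\item Let $\ell$ be a field. The functor $A\mapsto\Sigma^\infty X(A,-)$ induces a contravariant full embedding of the triangulated subcategory of $\fk$ generated by the finitely generated commutative algebras into the homotopy category of presheaves of spectra on normal integral affine varieties.
\end{enumerate}
\end{thm}

For example, if $\ell$ is a field or $\Z$, then
\[[J^v\ell,\ell^{\fS_k}_\bullet]\cong\pi_k(S^v),\qquad\fk_n(\ell,\ell)\cong\pi_n^s,\]
and $\ell$ generates a copy of the category of finite spectra inside $\fk^\op$. Garkusha asked in \cite{GarII} whether, for a suitable category of commutative $\CC$-algebras, one obtains the sphere spectrum after a further stabilization with respect to $(t-1)\CC[t^{\pm1}]$. We show that this never happens (Proposition \ref{prop:question}).

Over a field, the theorem makes no assumption on $A$. In general, projectivity cannot be dropped from (ii) or (iii), and the formulas in (i) and (ii) fail for some non-noetherian normal domains. We do not compute $\fk_*(A,M_rB)$ for a fixed $r\geq2$.

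Part (i) has a counterpart in the stable homotopy theory of $C^*$-algebras, where it comes from Gelfand duality; see \cite{Mah,ABS}. Part (iii) is analogous to Segal's description of connective $K$-homology \cite{Seg}; see also \cite{Bun}. The problem of computing bivariant algebraic $K$-groups by correspondences was studied in \cite{GarU}. Two difficulties appear in the algebraic setting. First, a homomorphism from an ideal of $A$ to a domain extends to $A$ only after the domain is enlarged inside its normalization. This is the source of the topology in (ii). Second, a representation of an ideal extends only after passing to a subquotient, which need not be projective. We show that the difference between projective and arbitrary modules disappears upon applying $J$. For this we adapt Staffeldt's proof \cite{Sta} of Quillen's resolution theorem. The proof of (iii) also uses ideas from \cite{Gra} and \cite{QuiN}.

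Section \ref{sec:prel} sets up a stabilization procedure, and Section \ref{sec:exc} proves excision for sequences that need not split. Parts (i), (ii), (iv) and (iii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:dom}, \ref{sec:noeth}, \ref{sec:comp} and \ref{sec:mat}, respectively. Section \ref{sec:exa} contains the counterexamples. The resolution argument is given in Appendix \ref{sec:app}.

\section{Preliminaries}\label{sec:prel}

Spaces and spectra are regarded as objects of the corresponding $\infty$-categories, so their fibres, cofibres and colimits are homotopical. We write $|-|$ for geometric realization and $\bS$ for the sphere spectrum. A \emph{domain} is a nonzero unital commutative $\ell$-algebra without zero divisors. An algebra is \emph{$\ell$-projective} if it is projective as an $\ell$-module.

\subsection{The category $\fk$}\label{sec:k}
We use the notation of \cite{RC}. Let $TA=\bigoplus_{n\geq1}A^{\otimes_\ell n}$ and $JA=\ker(TA\to A)$. If $A$ is $\ell$-projective, so are $TA$ and $JA$. The simplicial algebra $B^\Delta$ is given by
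\[B^{\Delta^p}=B\otimes_\Z\Z[t_0,\dots,t_p]/(1-\textstyle\sum t_i)\cong B[t_1,\dots,t_p].\]
Put $\square^n=(\Delta^1)^n$. The algebra $B^{\fS_n}_r$ consists of the simplicial maps $\mathrm{sd}^r\square^n\to B^\Delta$ that vanish on the boundary. The algebra $P(n,B)_r$ consists of the maps $\mathrm{sd}^r\square^{n+1}\to B^\Delta$ that vanish on all facets other than $\square^n\times\{0\}$. They form the \emph{path extension}
\begin{equation}\label{eq:path}
B^{\fS_{n+1}}_r\longrightarrow P(n,B)_r\longrightarrow B^{\fS_n}_r.
\end{equation}
The set $[A,B^{\fS_n}_\bullet]$ is the colimit over $r$ of the sets of polynomial homotopy classes of homomorphisms $f\colon A\to B^{\fS_n}_r$. Such an $f$ lifts to a homomorphism $TA\to P(n,B)_r$, which restricts to $\Lambda(f)\colon JA\to B^{\fS_{n+1}}_r$. The colimit \eqref{eq:hom} is taken along $\Lambda$.

\subsection{Mapping spaces}\label{sec:map}
The following fact is standard \cite[Section 2.3]{MV}. If $F$ is a functor from algebras, or unital algebras, to spaces or spectra, then $B\mapsto|F(B^\Delta)|$ is the universal functor under $F$ that inverts the inclusions $B\to B[t]$. In particular, evaluation at $0$ and at $1$ induce homotopic maps $|F(B[t]^\Delta)|\to|F(B^\Delta)|$.

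It follows that $X(A,B)$ is homotopy invariant in both variables. The homotopy determined by $a\mapsto at$ on generators shows that $X(TA,B)$ is contractible, and that so is $X(A,I)$ when $I^2=0$.

A homomorphism $f\colon A\to B^{\fS_n}_r$ is adjoint to a map $\hat f\colon\mathrm{sd}^r\square^n\to X(A,B)$ that vanishes on the boundary. By \cite[Theorem 3.10]{RCh}, this gives a bijection
\begin{equation}\label{eq:pi}
[A,B^{\fS_n}_\bullet]\cong\pi_nX(A,B).
\end{equation}

\subsection{Stabilization}
Let $F$ be a contravariant functor from algebras, or from $\ell$-projective algebras, to pointed spaces or spectra. Call $F$ \emph{admissible} if $F(TA)$ is contractible for all $A$. This includes $F(0)$. The square
\begin{equation}\label{eq:square}
\begin{gathered}\xymatrix@R=1.5em{F(A)\ar[r]\ar[d]&F(TA)\ar[d]\\F(0)\ar[r]&F(JA)}\end{gathered}
\end{equation}
then defines a natural map $\beta\colon\Sigma F(A)\to F(JA)$. Put
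\[F^\st(A)=\colim_v\Sigma^{-v}F(J^vA),\]
where spaces are first replaced by their suspension spectra. In both cases
\begin{equation}\label{eq:st}
\pi_nF^\st(A)=\colim_v\pi_{n+v}F(J^vA).
\end{equation}
For spectrum-valued functors, $F\mapsto F^\st$ preserves colimits, and $(\Omega^\infty F)^\st\simeq F^\st$ by \eqref{eq:st}.

Put $\bK(A,B)=X(-,B)^\st(A)$. This is a variant of Garkusha's spectrum \cite{GarI}.

\begin{lem}\label{lem:rep}
Under \eqref{eq:pi}, the map induced by $\beta$ is $\Lambda$. Hence $\pi_n\bK(A,B)\cong\fk_n(A,B)$.
\end{lem}
\begin{proof}
The map induced by $\beta$ is the composite
\[\pi_kX(A,B)\xleftarrow{\ \cong\ }\pi_{k+1}\bigl(X(TA,B),X(A,B)\bigr)\longrightarrow\pi_{k+1}X(JA,B).\]
The lift $TA\to P(k,B)_r$ of $f$ is adjoint to a cube in $X(TA,B)$ that equals $\hat f$ on one facet and vanishes on the others. This cube represents the relative class with boundary $[\hat f]$. Its image in $X(JA,B)$ is adjoint to $\Lambda(f)$.
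\end{proof}

\section{Excision}\label{sec:exc}

Excision for $\ell$-split sequences is proved in \cite{GarI,RC}. We need it without a splitting.

\begin{thm}\label{thm:exc}
Let $A$ be $\ell$-projective and let $I\to B\to C$ be any short exact sequence of algebras. Then $\bK(A,I)\to\bK(A,B)\to\bK(A,C)$ is a fibre sequence.
\end{thm}
\begin{proof}
For a sequence $\cS=(U\to V\to W)$ of pointed simplicial sets with zero composite, let $Q\cS$ be the cofibre of the map $\mathrm{cofib}(\Sigma^\infty U\to\Sigma^\infty V)\to\Sigma^\infty W$. Put
\[\cS(A)=\bigl(X(A,I)\to X(A,B)\to X(A,C)\bigr).\]
The functor $Q\cS(-)$ is admissible, and we must show that its stabilization vanishes. It suffices to prove that $\beta\colon\Sigma Q\cS(A)\to Q\cS(JA)$ is null for every $\ell$-projective $A$.

Let $Y\subseteq X(TA,B)$ be the preimage of $X(A,C)\subseteq X(TA,C)$. The map $X(TA,B)\to X(TA,C)$ is the homomorphism of contractible simplicial abelian groups $\Hom_\ell(A,B^\Delta)\to\Hom_\ell(A,C^\Delta)$. It is surjective, hence a trivial fibration. So $Y\to X(A,C)$ is a trivial fibration too. A simplex of $Y$ sends $JA$ into $I^\Delta$, so restriction gives a map $Y\to X(JA,I)$. Put
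\[\cS'=\bigl(X(TA,I)\to Y\to X(A,C)\bigr),\qquad\cS''=\bigl(X(JA,I)\xrightarrow{\id}X(JA,I)\to*\bigr).\]
Inclusions and restrictions give a commutative diagram
\[\xymatrix@R=1.5em{\cS(A)\ar[r]\ar[d]&\cS'\ar[r]\ar[d]&\cS(TA)\ar[d]\\{*}\ar[r]&\cS''\ar[r]&\cS(JA).}\]
Since $Q\cS'\simeq0$, the map $\beta$ factors through $Q\cS''$, which is also zero.
\end{proof}

\begin{coro}\label{coro:milnor}
Let $A$ be $\ell$-projective. Then $\bK(A,-)$ inverts surjections with nilpotent kernel. If $R\to R'$ maps an ideal $\fb$ isomorphically onto an ideal $\fb'$, then $\bK(A,-)$ sends the square formed by $R$, $R'$, $R/\fb$ and $R'/\fb'$ to a cartesian square.
\end{coro}
\begin{proof}
The first assertion reduces to the case of a kernel $I$ with $I^2=0$, and then $\bK(A,I)\simeq0$. For the second, compare the fibres using Theorem \ref{thm:exc}.
\end{proof}

\section{Domains}\label{sec:dom}

A domain $D$ with fraction field $F$ is \emph{completely integrally closed} if it contains every $x\in F$ for which there is a nonzero $c\in D$ with $cx^n\in D$ for all $n\geq1$. Noetherian normal domains have this property, and it passes to polynomial rings, as does normality \cite[Chapter V, \S1]{Bou}. For any domain $R$, let $\tilde R$ be its normalization. Let $\cR(R)$ be the directed set of $R$-subalgebras $R\subseteq R'\subseteq\tilde R$ that are finite over $R$.

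\begin{lem}\label{lem:extend}
Let $I$ be an ideal of an algebra $A$ and let $R$ be a domain with fraction field $F$. Every nonzero homomorphism $\varphi\colon I\to R$ has a unique extension $\tilde\varphi\colon A\to F$. Moreover, $c\tilde\varphi(A)\subseteq R$ for some nonzero $c\in R$.
\end{lem}
\begin{proof}
Choose $x\in I$ with $c=\varphi(x)\neq0$. An extension must be given by $\tilde\varphi(a)=\varphi(ax)/c$. This formula is $\ell$-linear and extends $\varphi$. For $y\in I$ we have $\varphi(ya)c=\varphi(yax)=\varphi(y)\varphi(ax)$, so $\varphi(ya)=\varphi(y)\tilde\varphi(a)$. Therefore
\[c\tilde\varphi(ab)=\varphi(xab)=\varphi(xa)\tilde\varphi(b)=c\tilde\varphi(a)\tilde\varphi(b).\qedhere\]
\end{proof}

\begin{prop}\label{prop:cof}
Suppose that $\cR=\{D\}$ with $D$ completely integrally closed, or that $\cR=\cR(R)$ with $R$ a noetherian domain. Put $X(A,\cR)=\bigcup_{R'\in\cR}X(A,R')$. For every ideal $I$ of an algebra $A$, restriction induces an isomorphism of simplicial sets
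\[X(A,\cR)/X(A/I,\cR)\xrightarrow{\ \cong\ }X(I,\cR).\]
Consequently, $\beta\colon\Sigma X(A,\cR)\to X(JA,\cR)$ is an equivalence, and so is the natural map
\[\colim_{R'\in\cR}\Sigma^\infty X(A,R')\longrightarrow\colim_{R'\in\cR}\bK(A,R').\]
\end{prop}
\begin{proof}
Write $t=(t_1,\dots,t_p)$. Let $R'\in\cR$ and let $\varphi\colon I\to R'[t]$ be nonzero. By Lemma \ref{lem:extend}, it suffices for the first assertion to show that $\tilde\varphi(A)\subseteq R''[t]$ for some $R''\in\cR$.

If $\cR=\{D\}$, then $c\tilde\varphi(a)^n=c\tilde\varphi(a^n)\in D[t]$ for all $n\geq1$. Hence $\tilde\varphi(a)\in D[t]$.

If $\cR=\cR(R)$, let $S$ be the $R'[t]$-module generated by $1$ and $\tilde\varphi(A)$. It is a ring contained in $c^{-1}R'[t]$. Since $R'[t]$ is noetherian, $S$ is finite over it, so $S\subseteq\tilde R[t]$. Take for $R''$ the $R'$-algebra generated by the coefficients of a finite set of module generators of $S$.

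Applying the first assertion to $JA\subseteq TA$, we see that \eqref{eq:square} is a pushout along a monomorphism for $F=X(-,\cR)$. The remaining assertions follow.
\end{proof}

\begin{thm}\label{thm:domain}
Let $A$ be any algebra and let $D$ be a completely integrally closed domain.
\begin{enumerate}[label=(\roman*)]
\item We have $[J^vA,D^{\fS_k}_\bullet]\cong\pi_k\Sigma^vX(A,D)$, and $\Lambda$ corresponds to suspension. The map $\Sigma^\infty X(A,D)\to\bK(A,D)$ is an equivalence.
\item The group $\fk_n(A,D)$ vanishes for $n<0$. The group $\fk_0(A,D)$ is free abelian on the nonzero homotopy classes of homomorphisms $A\to D$.
\item For $n\geq0$, the map $[J^vA,D^{\fS_{n+v}}_\bullet]\to\fk_n(A,D)$ is bijective if $v\geq n+2$. It is not injective if $v=n+1$ and $A=\ell\times\ell$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) follows from Proposition \ref{prop:cof}, \eqref{eq:pi} and Lemma \ref{lem:rep}. It implies (ii). Since $\Sigma^vX(A,D)$ is $(v-1)$-connected, Freudenthal's theorem shows that its homotopy groups are stable in degrees $n+v\leq2v-2$. This is the first assertion of (iii).

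The only idempotents of a domain are $0$ and $1$. Hence $X(\ell,D)=S^0$ and $X(\ell\times\ell,D)=S^0\vee S^0$. The Whitehead product of the two inclusions is a nontrivial element of $\pi_{2n+1}(S^{n+1}\vee S^{n+1})$, and its suspension is trivial. For $n=0$ it is their commutator.
\end{proof}

\begin{coro}
A homomorphism $f\colon D\to D'$ between completely integrally closed domains is invertible in $\fk$ if and only if it is a polynomial homotopy equivalence.
\end{coro}
\begin{proof}
Suppose that $j(f)$ is invertible. By Theorem \ref{thm:domain} (ii), for every $A$ the map of pointed sets $[A,D]\to[A,D']$ induces an isomorphism of reduced free abelian groups. It is therefore bijective, and Yoneda's lemma applies. The converse is homotopy invariance.
\end{proof}

\section{Noetherian algebras}\label{sec:noeth}

Let $B$ be a unital commutative algebra. Let $\Fin_B$ be the category of unital commutative $B$-algebras that are finite over $B$, with unital $B$-algebra homomorphisms.

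\begin{defi}
Let $R\to R'$ be a morphism in $\Fin_B$, and let $\fa\subseteq R$ be an ideal such that $R[1/a]\to R'[1/a]$ is bijective for all $a\in\fa$. We call
\begin{equation}\label{eq:dist}
\begin{gathered}\xymatrix@R=1.5em{R\ar[r]\ar[d]&R'\ar[d]\\R/\fa\ar[r]&R'/\fa R'}\end{gathered}
\end{equation}
a \emph{distinguished square}. A functor $F$ from $\Fin_B$ to spectra is a \emph{sheaf} if $F(0)\simeq0$ and $F$ sends distinguished squares to cartesian squares. The inclusion of sheaves into all functors has a left adjoint $L_\cdf$. We put $R\Gamma_\cdf(B,F)=(L_\cdf F)(B)$. The \emph{stalk} of a functor $F$ at a domain $R\in\Fin_B$ is $\colim_{R'\in\cR(R)}F(R')$.
\end{defi}

For noetherian $B$ this is the usual descent condition for the cdf topology; see \cite{GK} and \cite[Theorem 3.2.5]{AHW}. We will only use the definition. Taking $R'=0$ and $\fa$ the nilradical shows that a sheaf inverts $R\to R_{\mathrm{red}}$. Taking $R=R_1\times R_2$ and $R'=\fa=R_1$ shows that it preserves finite products.

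\begin{lem}\label{lem:stalk}
For every $F$, the map $F\to L_\cdf F$ is an equivalence on stalks. If $B$ is noetherian, a sheaf whose stalks vanish is zero.
\end{lem}
\begin{proof}
Put $h^S=\Sigma^\infty_+\Hom_B(S,-)$. The fibre of $F\to L_\cdf F$ lies in the localizing subcategory generated by $h^0$ and the total cofibres of the squares obtained by applying $h$ to distinguished squares. The stalk at $R$ preserves colimits, so it suffices to show that it kills these generators. It sends $h^S$ to $\Sigma^\infty_+\Hom_B(S,\tilde R)$, which vanishes for $S=0$.

Let $(S\to S',\fa)$ define a distinguished square. A homomorphism $S\to\tilde R$ that does not kill $\fa$ extends uniquely to a homomorphism from $S'$ to the fraction field of $R$. The extension takes values in $\tilde R$, because $S'$ is finite over $S$. Hence $\Hom_B(-,\tilde R)$ sends the square to a pushout of sets along an injection. This proves the first assertion.

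Now let $B$ be noetherian and let $F$ be a nonzero sheaf. Choose an ideal $\fp\subseteq B$ that is maximal among those for which there is an $R$ with $\fp R=0$ and $F(R)\not\simeq0$. Fix such an $R$. The ideal $\fp$ is proper, and $F$ vanishes on finite $B/(\fp,b)$-algebras for every $b\notin\fp$. Using distinguished squares with $\fa=(b)$, we obtain:
\begin{itemize}
\item[$(*)$] $F$ inverts every morphism of finite $B/\fp$-algebras that becomes bijective after inverting some $b\in B\setminus\fp$.
\end{itemize}
If $bb'\in\fp$ with $b,b'\notin\fp$, then $(*)$ gives $F(R)\simeq F(R/b'R)\simeq0$. So $\fp$ is prime. As kernels and cokernels are finitely generated, $(*)$ applies to all morphisms that become bijective after localizing at $\fp$.

We may assume that $R$ is reduced. Then $R_\fp$ is a finite product of fields. Hence $(*)$ applies to $R\to\prod_iR/\mathfrak q_i$, where the $\mathfrak q_i$ are the primes over $\fp$. We may thus assume that $R$ is a domain containing $B/\fp$. Now $R_\fp$ is the fraction field of $R$, and $(*)$ applies to $R\to R'$ for all $R'\in\cR(R)$. So the stalk at $R$ is $F(R)$, which is nonzero.
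\end{proof}

\begin{lem}\label{lem:sheaf}
If $A$ is $\ell$-projective and $B$ is noetherian, then $\bK(A,-)$ is a sheaf on $\Fin_B$.
\end{lem}
\begin{proof}
Clearly $\bK(A,0)\simeq0$. Consider a square \eqref{eq:dist} and write $f\colon R\to R'$. Some power $\fa^n$ kills the kernel and the cokernel of $f$. By the Artin--Rees lemma, $\fa^m\cap\ker f=0$ for some $m\geq1$. The ideal $\fb'=\fa^{m+n}R'$ is contained in $f(\fa^m)$. So $f$ maps $\fb=\fa^m\cap f^{-1}(\fb')$ isomorphically onto $\fb'$. The ideals $\fa/\fb$ and $\fa R'/\fb'$ are nilpotent, and the result follows from Corollary \ref{coro:milnor}.
\end{proof}

\begin{thm}\label{thm:noeth}
Let $A$ be $\ell$-projective and let $B$ be a unital commutative noetherian algebra. Then
\[\bK(A,B)\simeq R\Gamma_\cdf\bigl(B,\Sigma^\infty X(A,-)\bigr).\]
In particular, $\bK(\ell,B)\simeq R\Gamma_\cdf(B,\bS)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:sheaf}, the natural map $\Sigma^\infty X(A,-)\to\bK(A,-)$ induces a map of sheaves $L_\cdf\Sigma^\infty X(A,-)\to\bK(A,-)$. It is an equivalence on stalks by Proposition \ref{prop:cof} and the first part of Lemma \ref{lem:stalk}. Its fibre vanishes by the second part of that lemma.

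The idempotent $1$ defines a map from the constant functor $\bS$ to $\Sigma^\infty X(\ell,-)$. This map is an equivalence on domains, hence on stalks, which gives the last assertion.
\end{proof}

\section{Composition and triangulated structure}\label{sec:comp}

Let $\cN$ be an essentially small class of completely integrally closed domains, closed under isomorphisms and under $D\mapsto D[t]$. Regard it as a category, with all unital homomorphisms. Let $\cH$ be the homotopy category of functors from $\cN$ to spectra. As usual, we replace it by an equivalent category on which $\Sigma$ is an automorphism.

Put $\Phi(A)=\Sigma^\infty X(A,-)\in\cH$. This functor is homotopy invariant. By Proposition \ref{prop:cof}, it sends extensions naturally to cofibre sequences. By the universal property of $\fk$ \cite[Theorem 10.12]{RC}, it extends to a contravariant triangulated functor $\Phi\colon\fk\to\cH$ that preserves the boundary maps of extensions and satisfies $\Phi(A,m)=\Sigma^m\Phi(A)$.

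\begin{thm}\label{thm:ff}
The map $\Phi\colon\fk(U,V)\to\cH(\Phi V,\Phi U)$ is bijective for every $U\in\fk$ and every $V$ in the triangulated subcategory generated by $\cN$.
\end{thm}
\begin{proof}
By the five lemma we may assume that $U=(A,0)$ and $V=(D,n)$ with $D\in\cN$. A nonzero homomorphism between domains is unital. Hence $\Phi(D)$ is the universal homotopy invariant functor under $\Sigma^\infty_+\cN(D,-)$; see Section \ref{sec:map}. As $\Phi(A)$ inverts the maps $D'\to D'[t]$, Yoneda's lemma identifies the map in question with a homomorphism
\[\theta\colon\fk_n(A,D)\longrightarrow\pi_n\Sigma^\infty X(A,D).\]
Since $(A,v)\cong(J^vA,0)$ in $\fk$ \cite[Lemma 7.1]{RC}, we may replace $A$ by $J^vA$ and $n$ by $n+v$. By Theorem \ref{thm:domain}, we may thus assume that $n\geq2$ and that $[A,D^{\fS_n}_\bullet]$ maps bijectively onto both the source and the target of $\theta$. It then suffices to show that $\theta$ sends the class of each $f\colon A\to D^{\fS_n}_r$ to $\pm[\hat f]$.

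By naturality it is enough to treat the identity of $D^{\fS_n}_r$. Let $u_n$ and $\tau_n$ be its classes in the source and the target of $\theta$. We prove that $\theta(u_n)=\pm\tau_n$ for all $n\geq0$ by induction. The case $n=0$ is clear. Let
\[\partial\colon(D^{\fS_n}_r,1)\to(D^{\fS_{n+1}}_r,0)\]
be the boundary map of \eqref{eq:path}. By \cite[Lemma 7.9 and Definition 9.11]{RC}, $u_{n+1}\circ\partial$ is the translate of $u_n$. The $u_n$ are invertible \cite[Lemma 7.7]{RC}, so $\partial$ is too. Hence the connecting homomorphism
\[\pi_{n+1}\Sigma^\infty X(D^{\fS_{n+1}}_r,D)\longrightarrow\pi_n\Sigma^\infty X(D^{\fS_n}_r,D)\]
is bijective and sends $\theta(u_{n+1})$ to $\pm\theta(u_n)$. It also sends $\tau_{n+1}$ to $\pm\tau_n$. Indeed, the identity of $P(n,D)_r$ is adjoint to a cube that lifts $\tau_{n+1}$ and has boundary $\pm\tau_n$. This completes the induction.
\end{proof}

\begin{coro}\label{coro:cat}
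\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $\ell$ is a completely integrally closed domain, the triangulated subcategory of $\fk$ generated by $\ell$ is anti-equivalent to the homotopy category of finite spectra.
\item If $\ell$ is a field and $\cN$ consists of the finitely generated normal domains, then $\Phi$ is fully faithful on the triangulated subcategory generated by all finitely generated commutative algebras.
\end{enumerate}
\end{coro}
\begin{proof}
For (i), let $\cN$ consist of the polynomial rings over $\ell$ in finitely many variables. Then $\Phi(\ell)$ is the constant functor $\bS$. Spectra embed fully faithfully as constant functors, because $\cN$ has an initial object.

For (ii), we show that every finitely generated commutative algebra $B$ lies in the triangulated subcategory generated by $\cN$. After adjoining a unit we may assume that $B$ is unital, and we use induction on its dimension. The nilradical is nilpotent, hence zero in $\fk$, so we may assume that $B$ is reduced. Its normalization $\tilde B$ is finite over $B$ and is a finite product of objects of $\cN$. If $\mathfrak c$ is the conductor, then $B/\mathfrak c$ and $\tilde B/\mathfrak c$ are zero or have smaller dimension. Now use the triangles of the extensions $\mathfrak c\to\tilde B\to\tilde B/\mathfrak c$ and $\mathfrak c\to B\to B/\mathfrak c$.
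\end{proof}

We turn to Garkusha's question. Let $\ell=\CC$ and $\sigma=(t-1)\CC[t^{\pm1}]$. Let $\mathfrak R$ be a category of algebras as in \cite{GarII}, closed under tensor products and containing $\sigma$. Let $D(\mathfrak R,\mathfrak F)$ be its universal excisive and homotopy invariant homology theory. Garkusha defines a space $\mathcal K^\sigma(\CC,\CC)$ by stabilizing in the $\sigma$-direction, so that
\[\pi_0\mathcal K^\sigma(\CC,\CC)=\colim_n\Hom_{D(\mathfrak R,\mathfrak F)}(\sigma^{\otimes n},\sigma^{\otimes n}),\]
with transition maps $-\otimes\sigma$. He asks whether this space is equivalent to $\Omega^\infty\bS$ for some category $\mathfrak R$ of commutative algebras \cite[Introduction]{GarII}.

\begin{prop}\label{prop:question}
For every such $\mathfrak R$, the group $\pi_0\mathcal K^\sigma(\CC,\CC)$ has infinite rank. Hence $\mathcal K^\sigma(\CC,\CC)\not\simeq\Omega^\infty\bS$.
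\end{prop}
\begin{proof}
By Proposition \ref{prop:cof} and the universal property \cite[Theorem 2.6]{GarU}, the functor $A\mapsto\pi_0\Sigma^\infty X(A,\CC)$ extends to an additive functor on $D(\mathfrak R,\mathfrak F)$. The algebra $\sigma^{\otimes n}$ is the ideal generated by $\prod_i(t_i-1)$ in a Laurent polynomial ring, and the units of $\CC^{\Delta^p}$ are constant. So Proposition \ref{prop:cof} shows that $X(\sigma^{\otimes n},\CC)$ is the discrete set $(\CC\setminus\{0,1\})^n$ with a base point added.

For $m\geq1$, let $\psi_m$ be the endomorphism of $\sigma$ given by $t\mapsto t^m$. Then $\psi_m\otimes\id$ sends the point $(2,2,\dots,2)$ to $(2^m,2,\dots,2)$. Thus the classes of the $\psi_m$ are linearly independent at every stage $n\geq1$ of the colimit.
\end{proof}

\section{Matrix stabilization}\label{sec:mat}

A unital algebra $R$ is \emph{regular noetherian} if it is right noetherian and every finitely generated right module has finite projective dimension. By Hilbert's basis and syzygy theorems, $R[t]$ is then regular noetherian too. In this section $R$ and $B\neq0$ are regular noetherian. We stabilize functors on $\ell$-projective algebras, and $K$ denotes connective $K$-theory.

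Let $A^+=\ell\oplus A$ be the unitalization. Let $\cM(A,R)$ be the abelian category of left $A^+\otimes_\ell R^\op$-modules that are finitely generated over $R$. Its objects are pairs $(M,\rho)$, with $M$ a finitely generated right $R$-module and $\rho\colon A\to\mathrm{End}_R(M)$ a homomorphism. Let
\[\cF(A,R)\subseteq\cP(A,R)\subseteq\cM(A,R)\]
be the exact subcategories in which $M$ is free, respectively projective, over $R$. Let $\cD(A,R)$ be the full subcategory of the derived $\infty$-category of $A^+\otimes_\ell R^\op$ on the complexes that are perfect over $R$. By regularity it has a bounded $t$-structure with heart $\cM(A,R)$. So $K\cM(A,R)\simeq K\cD(A,R)$ by the theorem of the heart \cite{Bar}.

For each of these categories $\cC$, let $\widetilde K\cC(A,R)$ be the fibre of $K\cC(A,R)\to K\cC(0,R)$. It is a natural direct summand of $K\cC(A,R)$. For $\cC=\cF,\cP,\cD$, derived extension of scalars makes $\cC(A,B^\Delta)$ simplicial, and we put
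\[E_\cC(A)=\bigl|\widetilde K\cC(A,B^\Delta)\bigr|.\]
The contraction of $TA$ gives a natural functor $\cC(TA,R)\to\cC(TA,R[t])$. At $t=1$ it is the identity, and at $t=0$ it factors through $\cC(0,R)$. By Section \ref{sec:map}, $E_\cC$ is admissible.

\begin{thm}\label{thm:matrix}
Let $A$ be $\ell$-projective and let $B$ be regular noetherian. Then
\[\colim_r\bK(A,M_rB)\simeq\bigl|\widetilde K\cD(A,B^\Delta)\bigr|,\]
where the colimit is taken along the upper left corner inclusions.
\end{thm}

The left hand side is Garkusha's Morita stable theory \cite{GarI}. The theorem shows that its negative homotopy groups vanish. For $A=\ell$ we have $\cM(\ell,R)\simeq\cM(0,R)^2$, and we recover $K(B)$. The proof takes three steps.

\begin{lem}[cf.\ \cite{QuiN}]\label{lem:G}
For every ideal $I$ of an algebra $A$, the sequence
\[\widetilde K\cM(A/I,R)\to\widetilde K\cM(A,R)\to\widetilde K\cM(I,R)\]
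is a cofibre sequence. Hence $E_\cD\simeq E_\cD^\st$.
\end{lem}
\begin{proof}
We omit $R$ from the notation. Let $\cS_A\subseteq\cM(A)$ and $\cS_I\subseteq\cM(I)$ be the Serre subcategories of modules killed by a power of $I$. D\'evissage gives $K\cS_A\simeq K\cM(A/I)$ and $K\cS_I\simeq K\cM(0)$. By the localization theorem \cite[\S5]{Qui}, it suffices to show that restriction induces an equivalence $\cM(A)/\cS_A\to\cM(I)/\cS_I$.

For $M\in\cM(I)$, put $M^I=\{m\in M:Im=0\}$ and $\Psi(M)=IM/(IM\cap M^I)$. This module is finitely generated over $R$, because $R$ is noetherian. Let $A$ act on it by
\[a\cdot\sum x_km_k=\sum(ax_k)m_k\qquad(x_k\in I,\ m_k\in M).\]
The action is well defined: if $\sum x_km_k\in M^I$ and $y\in I$, then $y\sum(ax_k)m_k=(ya)\sum x_km_k=0$. We get a functor $\Psi\colon\cM(I)\to\cM(A)$.

The natural maps $M\leftarrow IM\to\Psi(M)$ are $I$-linear, and their kernels and cokernels are killed by $I$. They are $A$-linear if $M$ comes from $\cM(A)$. It follows that $\Psi$ preserves the morphisms whose kernel and cokernel are killed by a power of $I$. So $\Psi$ descends to the quotient categories, where it is inverse to restriction.

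For the last assertion, apply the first to $JA\subseteq TA$ and $R=B^{\Delta^p}$, and realize over $p$. This shows that $\beta$ is an equivalence for $E_\cD$.
\end{proof}

The second step is proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:res}
The maps $E_\cF^\st\to E_\cP^\st\to E_\cD^\st$ are equivalences.
\end{prop}

For the third step we use the following form of the group completion theorem \cite[Sections 3 and 5]{BEH}. Let $N$ be an $E_\infty$-space such that the monoid $\pi_0N$ is generated by a point $x$. If the cyclic permutation of $x+x+x$ is trivial in $\pi_1N$, then the telescope of addition of $x$ is the group completion $N^\gp$.

\begin{lem}\label{lem:gp}
There is a natural equivalence $\colim_r\bK(A,M_rB)\simeq E_\cF^\st(A)$.
\end{lem}
\begin{proof}
Write $i\cC$ for the groupoid of isomorphisms of $\cC$. Under direct sum,
\[N(A)=|i\cF(A,B^\Delta)|\simeq\coprod_{r\geq0}X(A,M_rB)_{hGL_r(B^\Delta)}\]
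is an $E_\infty$-space. We first claim that
\begin{equation}\label{eq:grayson}
N(A)^\gp\simeq\Omega^\infty|K\cF(A,B^\Delta)|.
\end{equation}
This is an instance of a theorem of Grayson \cite{Gra}, and we include a proof. Compare the bar construction with Waldhausen's $S_\bullet$-construction \cite[Section 1.8]{Wal}. It suffices to show that, for each $n$, the direct sum functor $\oplus\colon(i\cF)^n\to iS_n\cF$ becomes an equivalence after evaluating at $(A,B^\Delta)$ and realizing. The associated graded functor $\mathrm{gr}$ is a left inverse of $\oplus$. The Rees construction
\[(M_1\subseteq\dots\subseteq M_n)\longmapsto\Bigl(\sum_{a\leq b}t^aM_a[t]\Bigr)_{1\leq b\leq n}\]
is a functor $iS_n\cF(A,R)\to iS_n\cF(A,R[t])$. It is natural in $R$, because the filtrations split over $R$. It gives the identity at $t=1$ and $\oplus\circ\mathrm{gr}$ at $t=0$. The claim now follows from Section \ref{sec:map}.

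Let $N_0(A)\subseteq N(A)$ be the union of the components of the objects $(B^r,0)$. Let $Y(A)$ and $Y_0(A)$ be the fibres of $N(A)^\gp\to N(0)^\gp$ and $N_0(A)^\gp\to N(0)^\gp$. By \eqref{eq:grayson}, $Y\simeq\Omega^\infty E_\cF$.

We have $N_0(TA)=N(TA)$, since $X(TA,M_rB)$ is contractible. So $Y_0$ is admissible. Moreover, the square \eqref{eq:square} for $N$ factors through the union of components $N_0(JA)\subseteq N(JA)$. This gives a map $\Sigma Y(A)\to Y_0(JA)$. Its composites with $Y_0\to Y$ on either side are the maps $\beta$ of $Y_0$ and of $Y$. By \eqref{eq:st},
\[Y_0^\st\simeq Y^\st\simeq E_\cF^\st.\]

Finally, let $X_0(A)$ be the base component of $X_\infty(A)=\colim_rX(A,M_rB)$. The cyclic permutation of $B^3$ is a product of elementary matrices, so it lies in the identity component of $GL_3(B^\Delta)$. The group completion theorem gives
\[N_0(A)^\gp\simeq\Z\times X_0(A)_{hGL(B^\Delta)},\]
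naturally in $A$. Hence $Y_0\simeq X_0$. By \eqref{eq:st}, $X_0^\st(A)\simeq X_\infty^\st(A)\simeq\colim_r\bK(A,M_rB)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:matrix}]
Lemma \ref{lem:gp}, Proposition \ref{prop:res} and Lemma \ref{lem:G} give
\[\colim_r\bK(A,M_rB)\simeq E_\cF^\st(A)\simeq E_\cD^\st(A)\simeq E_\cD(A).\qedhere\]
\end{proof}

\section{Counterexamples}\label{sec:exa}

\begin{exa}
Normality is not enough in Theorem \ref{thm:domain}, and the noetherian hypothesis cannot be dropped from Theorem \ref{thm:noeth}. Let $\ell$ be a field, $f=(x^2-x)(y^2-y)$ and $B=\ell+f\ell[x,y]$. An element of $\ell(x,y)$ that is integral over $B$ lies in $\ell[x,y]$. Its restriction to each of the four lines in $\{f=0\}$ is algebraic over $\ell$, hence constant. The union of the lines is connected, so the element lies in $B$. Thus $B$ is normal, and the first part of Lemma \ref{lem:stalk} gives
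\[R\Gamma_\cdf(B,\Sigma^\infty X(\ell,-))\simeq\Sigma^\infty X(\ell,B)\simeq\bS.\]
On the other hand, $f\ell[x,y]\cong(\ell^{\fS_1}_0)^{\fS_1}_0$ is isomorphic to $(\ell,2)$ in $\fk$ \cite[Lemma 7.3]{RC}. The extension $f\ell[x,y]\to B\to\ell$ is split by an algebra homomorphism. Hence $\fk_{-2}(\ell,B)\cong\Z$.
\end{exa}

\begin{exa}
Projectivity cannot be dropped from Theorems \ref{thm:noeth} and \ref{thm:matrix}. Let $\ell=\Z$ and $A=\Z/2$. All the algebras $J^vA$ are killed by $2$, so $\bK(A,\Z/4)\simeq\bK(A,2\Z/4\Z)\simeq0$. Since sheaves invert $\Z/4\to\Z/2$, Lemma \ref{lem:stalk} gives
\[R\Gamma_\cdf(\Z/4,\Sigma^\infty X(A,-))\simeq\Sigma^\infty X(A,\Z/2)\simeq\bS.\]
Likewise $\bK(A,M_r\Z)\simeq0$ for all $r$, while $|\widetilde K\cD(A,\Z^\Delta)|\simeq|K((\Z/2)^\Delta)|\simeq K(\Z/2)$.
\end{exa}

\appendix
\section{}\label{sec:app}

Here we prove Proposition \ref{prop:res}. Fix a regular noetherian algebra $R$. Let $\cM_d(A)\subseteq\cM(A,R)$ be the exact subcategory of modules of projective dimension at most $d$ over $R$. For $d\geq1$, let $C_d(A)$ be the cofibre of $K\cM_{d-1}(A)\to K\cM_d(A)$.

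\begin{lem}\label{lem:Cd}
On $\ell$-projective algebras, $C_d$ is admissible and $C_d^\st\simeq0$.
\end{lem}
\begin{proof}
We use Waldhausen's model for relative $K$-theory \cite[Section 1.5]{Wal}, as in \cite{Sta}. Let $\mathcal A$ be a full extension-closed subcategory of an exact category $\mathcal B$. Then $\Omega^\infty\Sigma\,\mathrm{cofib}(K\mathcal A\to K\mathcal B)$ is naturally the realization of $[n]\mapsto wS_n\mathcal B$. Here $wS_n\mathcal B$ has the objects of $S_n\mathcal B$, and its morphisms are the admissible monomorphisms with cokernel in $S_n\mathcal A$.

We apply this to the opposite categories. Let $W_n(A)$ be the category with the objects of $S_n\cM_d(A)$ whose morphisms are the entrywise epimorphisms with kernel in $S_n\cM_{d-1}(A)$. Then
\[\Omega^\infty\Sigma C_d(A)\simeq|W_\bullet(A)|.\]
Let $W''_n(A)\subseteq W_n(A)$ be the full subcategory on the objects of $S_n\cM_{d-1}(A)$. Let $W'_n(A)$ be the full subcategory on those $M$ that receive an entrywise epimorphism $P\to M$ with $P\in W''_n(A)$. The entries of its kernel have projective dimension at most $d-1$, so such an epimorphism is a morphism of $W_n(A)$. The categories $W'_n(A)$ form a simplicial subcategory of $W_\bullet(A)$, functorially in $A$.

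\emph{Claim 1: $W'_n(A)$ is contractible.} The category $W''_n(A)$ has the terminal object $0$. By Quillen's Theorem A \cite{Qui}, it suffices to show that $W''_n(A)/M$ is contractible for each $M\in W'_n(A)$. Fix an object $P_0\to M$ of this category. For any object $P\to M$, the pullback $P\times_MP_0$ is an extension of $P$ by $\ker(P_0\to M)$, so it lies in $W''_n(A)$. This defines an endofunctor of $W''_n(A)/M$. The projections $P\leftarrow P\times_MP_0\to P_0$ connect it to the identity and to a constant functor. The claim follows.

\emph{Claim 2: $W_n(TA)=W'_n(TA)$ if $A$ is $\ell$-projective.} Let $M_1\subseteq\dots\subseteq M_n$ be an object of $W_n(TA)$. Choose $R$-linear surjections $F_a\to M_a$ with $F_a$ free of finite rank, and put $P_b=F_1\oplus\dots\oplus F_b$. The induced map $P\to M$ of filtered $R$-modules is surjective on all subquotients. Every filtered endomorphism $e$ of $M$ lifts to one of $P$: lift each composite $F_a\to M_a\xrightarrow{e}M_a$ to $P_a$. Thus the $\ell$-algebra of compatible pairs of filtered endomorphisms of $P$ and $M$ surjects onto the algebra of filtered endomorphisms of $M$. Since $A$ is projective, the action of the generating module $A\subseteq TA$ lifts $\ell$-linearly along this surjection. The lift defines an action of $TA$ on $P$ for which $P\to M$ is equivariant. This proves the claim.

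By the two claims, $|W_\bullet(TA)|$ is contractible. As $C_d(TA)$ is connective, it vanishes. Moreover, the square \eqref{eq:square} for $|W_\bullet(-)|$ factors through the contractible subspace $|W'_\bullet(JA)|$ of $|W_\bullet(JA)|$. So $\beta$ is null for this functor, and $C_d^\st\simeq0$ by \eqref{eq:st}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
We have $\cM_0(A)=\cP(A,R)$, and $\cM(A,R)=\bigcup_d\cM_d(A)$ by regularity. So the cofibre $C(A,R)$ of $K\cP(A,R)\to K\cD(A,R)$ is obtained from the $C_d(A)$ by extensions and a sequential colimit. By Lemma \ref{lem:Cd}, $C(-,R)$ is admissible and its stabilization vanishes. In particular $C(0,R)\simeq0$, so $C(A,R)$ is also the cofibre of the map of reduced spectra. Take $R=B^{\Delta^p}$ and realize over $p$. As stabilization commutes with realization, we get $E_\cP^\st\simeq E_\cD^\st$.

The subcategory $\cF(A,R)\subseteq\cP(A,R)$ is closed under extensions. It is cofinal, because $(P,\rho)\oplus(Q,0)$ lies in it whenever $P\oplus Q$ is free. By the cofinality theorem \cite{Sta}, the inclusion is injective on $K_0$ and bijective on the higher $K$-groups. The same holds for the reduced groups, which are direct summands. Finally, $\widetilde K_0\cP(A,R)$ is generated by the classes
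\[[P,\rho]-[P,0]=[P\oplus Q,\rho\oplus0]-[P\oplus Q,0],\]
and these come from $\widetilde K_0\cF(A,R)$. Hence $E_\cF\simeq E_\cP$.
\end{proof}

\end{document}
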